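\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathfrak{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cd}{\mathsf{d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
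\title[Canonical hybrid Grothendieck functions]{Schur positivity and crystals for canonical hybrid Grothendieck functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every skew shape a generating function with four sequences of parameters. It specializes to the refined canonical Grothendieck functions, to their duals, and to the hybrid Grothendieck polynomials. We show that it is the character of a polynomial representation of $\GL_n$, and hence Schur positive. In particular, dual canonical Grothendieck functions of skew shape are Schur positive. The underlying tableaux carry a crystal structure in which $e_s$ and $f_s$ fix all entries larger than $s+1$. We prove that one cannot also fix the entries smaller than $s$. This obstruction already occurs for marked rim border tableaux, so the local form of a problem of Hawkes and Scrimshaw has a negative answer.
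\end{abstract}

\maketitle

\section{Introduction}

The K-theory ring of a Grassmannian has a basis of Schubert classes. These are represented by the symmetric Grothendieck functions, which are stable limits~\cite{FK} of the polynomials of Lascoux and Sch\"utzenberger~\cite{LS}. Buch~\cite{Buch} wrote them as sums over set-valued tableaux, and Lam and Pylyavskyy~\cite{LP} wrote the dual basis as sums over reverse plane partitions. Yeliussizov~\cite{Yel} deformed both bases so as to make them compatible with conjugation of partitions. He obtained the canonical and dual canonical Grothendieck functions, which enumerate hook-valued tableaux and rim border tableaux.

Hawkes and Scrimshaw~\cite[Thm.~4.6]{HS} built a crystal on hook-valued tableaux and deduced that canonical Grothendieck functions are Schur positive. Uncrowding maps for these tableaux were later found in~\cite{PPPS,JKPPS}. Schur positivity is now known for the following families, each of which has two sequences of parameters:
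\begin{itemize}
\item refined canonical Grothendieck functions, by Hwang, Jang, Kim, Song, and Song~\cite[Thm.~1.5]{HJKSS1} or by the crystal of~\cite{HS} (see~\cite[Rem.~3.4]{HJKSS2});
\item their duals of straight shape~\cite[Thm.~1.5]{HJKSS1};
\item hybrid Grothendieck polynomials of skew shape, by a crystal of Guo, Kang, and Liu~\cite{GKL} that extends those of~\cite{MPS,Gal}.
\end{itemize}
Kundu~\cite{Kundu} has given Demazure crystals for a flagged version of the last family. For the duals of skew shape, symmetry and determinantal formulas are known~\cite{HJKSS2}. Adilzhan and Yeliussizov~\cite{AY} place the first two families in a common determinantal framework, using specializations that involve signs.

In this paper, we define a function $\F_{\lambda/\mu}$ with four sequences of parameters $\alpha,\beta,\gamma,\delta$ that contains all three families. Our first main result, Theorem~\ref{thm:main}, is that $\F_{\lambda/\mu}$ is the character of a polynomial representation of $\GL_n$ for every skew shape. So it is Schur positive, coefficient by coefficient in all of the parameters. The positivity theorem of~\cite{HS} is the case where $\mu=\emptyset$, $\gamma=\delta=0$, and $\alpha,\beta$ are constant. The case $\alpha=\beta=0$ is the Schur positivity of skew dual canonical Grothendieck functions. We know of no earlier proof of this case, even for constant parameters.

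It follows that the tableaux enumerated by $\F_{\lambda/\mu}$ carry a crystal structure, which can be chosen so that $e_s$ and $f_s$ fix all entries larger than $s+1$ (Theorem~\ref{thm:crystal}). One would prefer \emph{local} operators, which change only the entries $s$ and $s+1$, as those of~\cite{HS,Gal,GKL} do. Hawkes and Scrimshaw asked for a crystal on marked rim border tableaux, which is the case $\alpha=\beta=0$. Our second main result, Theorem~\ref{thm:nolocal}, is that no local one exists. Locality also fails as soon as either $\gamma$ or $\delta$ is added to hook-valued tableaux (Proposition~\ref{prop:nolocal}). We do not obtain a signature rule or a counting rule for the Schur coefficients, and we do not treat flags.

Our proof of positivity is cohomological. We lift a recursion for $\F_{\lambda/\mu}$ to filtrations of modules over a Lie superalgebra, and we show that a certain functor sends these modules to a single cohomological degree. The idea of deriving positivity from a module version of a Monk or Pieri rule together with a vanishing theorem is due, in the setting of Schubert polynomials, to Watanabe~\cite{Wat}. Our modules are modeled on the determinants of~\cite{HJKSS2} and on the recursion of Wachs~\cite{Wachs}.

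The paper has four further sections. Section~\ref{sec:background} collects the background. Section~\ref{sec:function} defines $\F_{\lambda/\mu}$ and gives its recursion. Section~\ref{sec:module} constructs the representation, and Section~\ref{sec:crystal} treats crystals.

\section{Background}
\label{sec:background}

We draw partitions in English convention and write $(i,j)$ for the box in row $i$ and column $j$. The conjugate of $\kappa$ is $\kappa'$. We put $\chi(P)=1$ if the statement $P$ holds and $\chi(P)=0$ otherwise. The \emph{parameters} are the indeterminates $\alpha_j,\beta_i,\gamma_j,\delta_i$ for $i,j\ge1$, and $\delta_0=0$.

\subsection{Tableaux and crystals}

A \emph{set-valued reverse plane partition}~\cite{GKL} of shape $\lambda/\mu$ is a filling $T$ by nonempty finite sets of positive integers such that $\max T(i,j)$ is at most $\min T(i,j+1)$ and at most $\min T(i+1,j)$, whenever these boxes lie in $\lambda/\mu$. Boxes outside $\lambda/\mu$ are regarded as empty. We call $T$ a \emph{set-valued tableau} if no letter is repeated in a column, and a \emph{reverse plane partition} if all of its sets are singletons.

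A \emph{crystal} will always be a disjoint union of the highest weight $\gl_n$-crystals $\mcB(\nu)$, where $\mcB(\nu)$ has character $s_\nu(x_1,\dots,x_n)$. Restriction to a Levi subalgebra again gives a disjoint union of highest weight crystals. A finite union of this kind is determined up to isomorphism by its character. See~\cite{BS} for these facts.

\subsection{Canonical and hybrid Grothendieck functions}

A \emph{hook-valued tableau} is obtained from a set-valued tableau by replacing each set with a semistandard tableau of hook shape that uses exactly those letters. Give each entry $s$ the weight $x_s$, with a further factor $\alpha_j$ for an arm entry in column $j$ and $\beta_i$ for a leg entry in row $i$. The generating function is the \emph{refined canonical Grothendieck function}, written $G_{\lambda/\mu}(x;\alpha,-\beta)$ in~\cite{HJKSS2}.

For a connected skew shape $\theta$, let
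\begin{equation}\label{eq:region}
g_\theta(x)=x\prod_j(x+\gamma_j)\prod_i\delta_i\prod_{(i,j)}(\gamma_j+\delta_i).
\end{equation}
The products run over the $j$ such that $\theta$ meets columns $j$ and $j+1$, the $i$ such that $\theta$ meets rows $i$ and $i+1$, and the top-left boxes $(i,j)$ of the $2\times2$ squares in $\theta$. Weight a reverse plane partition by the product of $g_\theta(x_s)$ over all letters $s$ and all connected components $\theta$ of the set of boxes containing $s$. The generating function is the \emph{refined dual canonical Grothendieck function}, written $g_{\lambda/\mu}(x;-\gamma,\delta)$ in~\cite{HJKSS2}. For constant parameters, choosing a term in each factor of~\eqref{eq:region} amounts to cutting the border of $\theta$ into rim hooks and marking each interior box. These are the \emph{marked rim border tableaux} of~\cite{Yel,HS}.

The \emph{hybrid Grothendieck polynomial}~\cite{GKL} is a sum over set-valued reverse plane partitions. An entry $s$ in row $i$ has weight $\delta_i$ if the box below it contains $s$, and weight $x_s$ otherwise. It has a further factor $\beta_i$ if it is not the minimum of its box.

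\subsection{Cohomology on the flag variety}

Let $G=\GL_m(\CC)$. Let $B$ and $B^-$ be the upper and lower triangular subgroups, and let $\TT$ be the diagonal torus, with coordinates $z_1,\dots,z_m$. We use two classical results.

The first is Bott's theorem~\cite{Bott}. Let $P\supseteq B$ be the parabolic subgroup whose only nontrivial diagonal block is indexed by $j,\dots,q$, and let $\pi\colon G/B\to G/P$ be the projection. If two of the integers $\epsilon_u+u$ with $j\le u\le q$ are equal, then $R\pi_*(G\times_B z^\epsilon)=0$.

The second concerns local cohomology (see~\cite{Kempf}). Let $Y'$ be a smooth closed subvariety of codimension $c$ in a smooth variety, with normal bundle $N$, and let $\mathcal V$ be a vector bundle. The local cohomology sheaves of $\mathcal V$ along $Y'$ vanish outside degree $c$. In degree $c$ there is a natural exhaustive increasing filtration with quotients $\mathcal V|_{Y'}\otimes\det N\otimes\Sym^rN$ for $r\ge0$.

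\section{Canonical hybrid Grothendieck functions}
\label{sec:function}

In this section, we define $\F_{\lambda/\mu}$ and describe how it changes when a corner is removed.

\subsection{The generating function}

\begin{dfn}\label{def:F}
Let $T$ be a set-valued reverse plane partition and let $s\in T(i,j)$. Put $y=\delta_i$ if $s\in T(i+1,j)$, and $y=x_s$ otherwise. The \emph{weight} of this entry is
\[
(\alpha_j+\beta_i)^{\chi(s\ne\min T(i,j))}\times
\begin{cases}
\dfrac{y}{1-\alpha_jy} & \text{if } s\notin T(i,j-1),\\[10pt]
\dfrac{y+\gamma_{j-1}}{(1-\alpha_jy)(1-\beta_i\gamma_{j-1})} & \text{if } s\in T(i,j-1).
\end{cases}
\]
Let $\wt(T)$ be the product of the weights of all entries. The \emph{canonical hybrid Grothendieck function} is $\F_{\lambda/\mu}=\sum_T\wt(T)$, summed over all $T$ of shape $\lambda/\mu$.
\end{dfn}

Every monomial of $\F_{\lambda/\mu}$ satisfies $\deg_x=|\lambda/\mu|+\deg_{\alpha,\beta}-\deg_{\gamma,\delta}$. So in finitely many variables $x_s$, the coefficient of each monomial in the parameters is a polynomial.

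\begin{prop}\label{prop:special}
The function $\F_{\lambda/\mu}$ specializes to the refined canonical Grothendieck function at $\gamma=\delta=0$, to the refined dual canonical Grothendieck function at $\alpha=\beta=0$, and to the hybrid Grothendieck polynomial at $\alpha=\gamma=0$.
\end{prop}

\begin{proof}
If $\gamma=\delta=0$, only set-valued tableaux contribute. A set $S$ in box $(i,j)$ has weight $(\alpha_j+\beta_i)^{|S|-1}\prod_{s\in S}x_s/(1-\alpha_jx_s)$, which enumerates the hooks that use exactly the letters of $S$.

If $\alpha=\beta=0$, only reverse plane partitions contribute. Consider a component $\theta$. The bottom boxes of its columns give the factors $x$ and $x+\gamma_j$ of~\eqref{eq:region}. The leftmost boxes of all rows but the last give the factors $\delta_i$. Each remaining box is the top-right box of a $2\times2$ square and gives a factor $\gamma_j+\delta_i$.

The third specialization is immediate.
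\end{proof}

\begin{ex}
Take $\lambda/\mu=(2,2)/(1)$, two variables, and $\alpha=\delta=0$. The second column is forced, and box $(2,1)$ contains $\{1\}$, $\{2\}$, or $\{1,2\}$. Hence
\[
\F_{\lambda/\mu}=x_1^2x_2+x_1x_2(1+\beta_2x_1)\frac{x_2+\gamma_1}{1-\beta_2\gamma_1}
=\frac{\gamma_1s_{11}+s_{21}+\beta_2s_{22}}{1-\beta_2\gamma_1}.
\]
Without the factor $1-\beta_i\gamma_{j-1}$ in Definition~\ref{def:F}, this sum would not be symmetric.
\end{ex}

\subsection{Removing a corner}

Fix $n\ge1$ and $\mu\subseteq\kappa$, and consider fillings of $\kappa/\mu$ with entries at most $n$. In Definition~\ref{def:F}, the value $y=x_n$ occurs only in the bottom box of a column. In column $j$, replace it by a new variable $y_j$, and put $\eta_j=y_j/(1-\alpha_jy_j)$. Call the resulting sum $Z_\kappa$. We have
\begin{equation}\label{eq:affine}
\frac{y_j+\gamma_{j-1}}{(1-\alpha_jy_j)(1-\beta_i\gamma_{j-1})}
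=\eta_j+\frac{\gamma_{j-1}}{1-\beta_i\gamma_{j-1}}\bigl(1+(\alpha_j+\beta_i)\eta_j\bigr).
\end{equation}
So we may write $Z_\kappa=\sum_IZ(\kappa,I)\prod_{j\in I}\eta_j$, where $I$ runs over sets of column indices.

\begin{lemma}\label{lem:rec}
We have $Z(\kappa,\emptyset)=\F_{\kappa/\mu}(x_1,\dots,x_{n-1})$, and $Z(\kappa,I)=0$ if $\kappa'_j=\mu'_j$ for some $j\in I$. Let $(i,p)\notin\mu$ be a removable corner of $\kappa$, let $\kappa^-=\kappa\setminus\{(i,p)\}$, and put $\bar\delta=\delta_{i-1}/(1-\alpha_p\delta_{i-1})$. If $p\notin J$, then
\begin{equation}\label{eq:rec1}
Z(\kappa,J\cup\{p\})=(\alpha_p+\beta_i)Z(\kappa,J)+Z(\kappa^-,J)+\bar\delta\,Z(\kappa^-,J\cup\{p\}).
\end{equation}
If moreover $\kappa'_j=i$ for some $j\in J$, then
\begin{equation}\label{eq:rec2}
Z(\kappa,J)=\gamma_{p-1}\bigl(\beta_iZ(\kappa,J)+Z(\kappa^-,J)+\bar\delta\,Z(\kappa^-,J\cup\{p\})\bigr).
\end{equation}
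\end{lemma}

\begin{proof}
If $n$ occurs in a filling and $j$ is the leftmost column containing it, then the weight is divisible by $\eta_j$. This gives the first claim. The second is clear.

Let $Z^\circ$ be the part of $Z_\kappa$ coming from fillings without $n$ in the box $(i,p)$. Let $Z^-$ be $Z_{\kappa^-}$ evaluated at $\eta_p=\bar\delta$, and let $Z^-_1$ be the part of $Z^-$ coming from fillings with $n$ in the box $(i,p-1)$. The corner either omits $n$, contains $n$ and smaller letters, or equals $\{n\}$. Adding these three cases and using~\eqref{eq:affine} gives
\[
Z_\kappa=\bigl(1+(\alpha_p+\beta_i)\eta_p\bigr)\Bigl(Z^\circ+\frac{\gamma_{p-1}}{1-\beta_i\gamma_{p-1}}Z^-_1\Bigr)+\eta_pZ^-,
\]
where $Z_1^-=0$ if $p=1$. None of $Z^\circ,Z^-,Z^-_1$ involves $\eta_p$, so~\eqref{eq:rec1} follows.

Suppose $j\in J$ and $\kappa'_j=i$. A filling whose weight involves $\eta_j$ has $n$ in box $(i,j)$, and hence in all boxes to its right. So $\eta_j$ occurs in neither $Z^\circ$ nor $Z^--Z^-_1$. Taking the coefficient of $\prod_{k\in J}\eta_k$ gives~\eqref{eq:rec2}.
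\end{proof}

\section{The representation}
\label{sec:module}

In this section, we construct a representation with character $\F_{\lambda/\mu}$. Fix $\mu\subseteq\lambda\neq\emptyset$ and put $m=\lambda_1$. The index $i$ runs over the rows of $\lambda$, and $j,k,u,v$ run over $1,\dots,m$. All partitions $\kappa$ satisfy $\mu\subseteq\kappa\subseteq\lambda$.

\subsection{Monomial modules}

Our vector spaces are graded by monomials in the $x_s$ and the parameters. We call such a monomial a \emph{degree}. The \emph{weight} of a homogeneous $\TT$-eigenvector is its degree times its $\TT$-character. Its parity is the parity of its total degree in $x,\alpha,\delta$, and tensor products follow the usual sign rule.

Let $R$ be the free supercommutative algebra on the following generators:
\[
\begin{array}{c|ccccc}
\text{generator}&a_{kj}&b_{ij}&c_{kj}&d_{ij}&t_{ik}\\\hline
\text{weight}&\alpha_k/z_j&\beta_i/z_j&\gamma_kz_j&\delta_iz_j&\delta_i\alpha_k\\
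\text{parity}&\text{odd}&\text{even}&\text{even}&\text{odd}&\text{even}
\end{array}
\]
The group $G$ fixes $t_{ik}$. It acts on the second index of $c$ and $d$ as on $\CC^m$, and on that of $a$ and $b$ as on the dual space. Thus the matrix unit $E_{uv}$ sends $d_{iv}\mapsto d_{iu}$ and $a_{ku}\mapsto-a_{kv}$.

Let $\fn_+$ be the span of the operators of multiplication by $b_{ij}$ and $c_{kj}$. Let $\fn_-$ be the span of the left derivations
\[
A_{kj}=\frac{\partial}{\partial a_{kj}}+\sum_id_{ij}\frac{\partial}{\partial t_{ik}},\qquad
D_{ij}=\frac{\partial}{\partial d_{ij}},\qquad
\Theta_{ik}=\frac{\partial}{\partial t_{ik}}.
\]
Then $\fn=\fn_+\oplus\fn_-$ is a Lie superalgebra on which $G$ acts. The only nonzero brackets of basis elements are $[D_{ij},A_{kj}]=\Theta_{ik}$.

A \emph{module} is a graded rational $B$-module, finite dimensional in each degree, with a compatible action of $\fn$. If $\omega$ is a weight, the \emph{twist} $\omega M$ is the tensor product of $M$ with a line of weight $\omega$ on which $\fn$ acts by zero. We write $M\approx\sum_r\omega_rM_r$ if $M$ has a filtration, finite in each degree, whose quotients are the $\omega_rM_r$ in some order. Power series used as coefficients in this notation are to be expanded into monomials.

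For $0\le q\le m$, put $t^{(q)}_{ik}=t_{ik}-\sum_{j>q}a_{kj}d_{ij}$. Direct calculation gives, for $u<v$,
\begin{equation}\label{eq:t}
\begin{aligned}
A_{kj}t^{(q)}_{ik}&=\chi(j\le q)\,d_{ij},& D_{ij}t^{(q)}_{ik}&=\chi(j>q)\,a_{kj},\\
\Theta_{ik}t^{(q)}_{ik}&=1,& E_{uv}t^{(q)}_{ik}&=-\chi(u\le q<v)\,a_{kv}d_{iu}.
\end{aligned}
\end{equation}
The other basis elements of $\fn_-$ kill $t^{(q)}_{ik}$.

\begin{dfn}[Monomial modules]
Choose integers $\ca_k,\cb_i,\cc_k,\cd_i$ in $[0,m]$, called \emph{cuts}, and a set $\Sigma$ of pairs $(i,k)$ that satisfy $\ca_k\le\cd_i$. Take the subalgebra of $R$ generated by all $b_{ij}$ and $c_{kj}$ together with
\[
a_{kj}\ (j>\ca_k),\qquad d_{ij}\ (j\le\cd_i),\qquad t^{(q)}_{ik}\ \bigl((i,k)\in\Sigma,\ \ca_k\le q\le\cd_i\bigr).
\]
Its quotient by the $b_{ij}$ with $j>\cb_i$ and the $c_{kj}$ with $j\le\cc_k$ is a \emph{monomial module}.
\end{dfn}

This is a module by~\eqref{eq:t}. For each $(i,k)\in\Sigma$, any one admissible value of $q$ suffices to generate it. After such a choice, it is the free supercommutative algebra on the surviving generators, which we call \emph{present}. If no cut lies in $[j,q-1]$, then the action of $B$ extends to the parabolic subgroup with block $j,\dots,q$.

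Moving a cut by one step gives an exact sequence. Suppose that monomial modules $M$ and $M'$ have the same $\Sigma$, and that $M'$ lacks exactly one generator $g$ of $M$. Then we have
\begin{align}
0\to M'\to M\to\wt(g)M'\to0&\qquad\text{if $g$ is some $a_{kj}$ or $d_{ij}$},\label{eq:odd}\\
0\to\wt(g)M\to M\to M'\to0&\qquad\text{if $g$ is some $b_{ij}$ or $c_{kj}$}.\label{eq:even}
\end{align}
In the first case, $M=M'\oplus M'g$, and $\fn_-$ and the $E_{uv}$ with $u<v$ send $g$ into $M'$. In the second case, these operators kill $g$, and the injection is multiplication by $g$.

\begin{dfn}
For $I\subseteq\{1,\dots,m\}$, let $\nabla(\kappa,I)$ be the monomial module with
\[
\ca_k=k-\chi(k\in I),\quad\cb_i=\kappa_i,\quad\cc_k=k,\quad\cd_i=\kappa_{i+1},\quad\Sigma=\{(i,k):k\le\kappa_{i+1}\},
\]
twisted by $\prod_jz_j^{\chi(j\in I)-\kappa'_j}$.

Let $\E^{(s)}$ be the free supercommutative algebra on odd generators $\xi_{sj}$ of weight $x_sz_j$ and even generators $\tau_{sk}$ of weight $x_s\alpha_k$. The group $G$ fixes $\tau_{sk}$ and acts on the $\xi_{sj}$ as on $\CC^m$. Let $A_{kj}$ act by $\xi_{sj}\,\partial/\partial\tau_{sk}$, and let the other basis elements of $\fn$ act by zero. Put $\E_n=\E^{(1)}\otimes\dots\otimes\E^{(n)}$.
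\end{dfn}

The group $\GL_n$ acts on $\E_n$ through the index $s$, and this action commutes with $G$ and $\fn$.

\begin{lemma}\label{lem:adjoin}
Let $p\notin J$, let $M=\nabla(\kappa,J)$, and let $y$ be some $x_s$ or $\delta_i$. Adjoin to $M$ an odd generator $\xi$ of weight $yz_p$ and an even generator $\tau$ of weight $y\alpha_p$. Let each $L$ in $\fn_-$, and each $L=E_{uv}$ with $u<v$, act as a derivation with $L\xi=0$ and $L\tau=(La_{pp})\xi$. Then $M[\xi,\tau]$ is the direct sum of $M$ and the modules $y^r\alpha_p^{r-1}\nabla(\kappa,J\cup\{p\})$ for $r\ge1$.
\end{lemma}

\begin{proof}
The elements of $\nabla(\kappa,J\cup\{p\})$ are the $f+ga_{pp}$ with $f,g\in M$, twisted by $z_p$. Send $f+ga_{pp}$ to $f\xi\tau^{r-1}+g\tau^r/r$. This is a bijection onto the part of degree $r$ in $\xi,\tau$, and it respects the stated weights. It commutes with each $L$ because $L(\tau^r/r)=(La_{pp})\xi\tau^{r-1}$ and $La_{pp}\in M$. It clearly commutes with $\fn_+$.
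\end{proof}

\begin{prop}\label{prop:filt}
We have
\begin{equation}\label{eq:letter}
\E^{(n)}\otimes\nabla(\kappa,\emptyset)\approx\sum_I\Bigl(\prod_{j\in I}\frac{x_n}{1-\alpha_jx_n}\Bigr)\nabla(\kappa,I).
\end{equation}
With $(i,p)$, $\kappa^-$, $\bar\delta$ as in Lemma~\ref{lem:rec} and $p\notin J$, we also have
\begin{align}
\nabla(\kappa,J\cup\{p\})&\approx\alpha_p\nabla(\kappa,J)+z_p\nabla(\kappa,J),\label{eq:active}\\
z_p\nabla(\kappa,J)&\approx\beta_i\nabla(\kappa,J)+\nabla(\kappa^-,J)+\bar\delta\,\nabla(\kappa^-,J\cup\{p\}).\label{eq:corner}
\end{align}
\end{prop}

\begin{proof}
The left side of~\eqref{eq:letter} is obtained from $\nabla(\kappa,\emptyset)$ by adjoining $\xi_k=\xi_{nk}$ and $\tau_k=\tau_{nk}-\sum_{j>k}a_{kj}\xi_{nj}$ for all $k$. As in~\eqref{eq:t}, we have $A_{kj}\tau_k=\chi(j\le k)\xi_j$ and $E_{uv}\tau_k=-\chi(u\le k<v)a_{kv}\xi_u$. Take the increasing filtration in which $\xi_k$ and $\tau_k$ have level $k$ and all other generators have level $0$. In the associated graded module, $L\xi_k=0$ and $L\tau_k=(La_{kk})\xi_k$. The isomorphism of Lemma~\ref{lem:adjoin} commutes with multiplication by the generators of $M$, so we may apply it for $k=1,\dots,m$ in turn. This gives~\eqref{eq:letter}.

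Equation~\eqref{eq:active} is~\eqref{eq:odd} for $g=a_{pp}$.

For~\eqref{eq:corner}, apply~\eqref{eq:even} to $z_p\nabla(\kappa,J)$ with $g=b_{ip}$. The submodule is $\beta_i\nabla(\kappa,J)$. If $i=1$, the quotient is $\nabla(\kappa^-,J)$. If $i>1$, the quotient is $\nabla(\kappa^-,J)[\xi,\tau]$ with $\xi=d_{i-1,p}$ and $\tau=t^{(p)}_{i-1,p}$. By~\eqref{eq:t}, we have $L\xi\equiv0$ and $L\tau\equiv(La_{pp})\xi$ modulo $\nabla(\kappa^-,J)$. Filter by the degree in $\xi,\tau$ and apply Lemma~\ref{lem:adjoin} with $y=\delta_{i-1}$.
\end{proof}

\subsection{A cohomology functor}

Let $\fm=\fm_+\oplus\fm_-$ be the subalgebra of $\fn$ with
\[
\fm_+=\langle b_{ij}\ (j\le\mu_i),\ c_{kj}\ (j>k)\rangle,\quad
\fm_-=\langle A_{kj}\ (j\ge k),\ D_{ij}\ (j\le\mu_i),\ \Theta_{ik}\ (k\le\mu_i)\rangle.
\]
It is stable under $B^-$. For an $\fm$-module $M$, let
\[
K(\fm,M)=\Lambda^\bullet\fm_+\otimes C^\bullet(\fm_-)\otimes M
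\]
be the total complex formed from the Koszul homology complex of $\fm_+$, in cohomological degrees $\le0$, and the Chevalley--Eilenberg cochain complex of $\fm_-$, in cohomological degrees $\ge0$. The algebra $C^\bullet(\fm_-)$ is polynomial in the dual variables $A^*_{kj},D^*_{ij}$ and exterior in the $\Theta^*_{ik}$. These variables have the weights of $a_{kj},d_{ij},t_{ik}$. So for our modules, each degree of $K(\fm,M)$ is finite dimensional.

For a module $M$, the algebra $\fn$ acts on the fibers of $G\times_BM$ by $L[g,f]=[g,(g^{-1}L)f]$. In each degree, $K(\fm,G\times_BM)$ is therefore a bounded complex of $B^-$-equivariant vector bundles on $G/B$. Regard $z^{\mu'}$ as a character of $B^-$ and define
\[
\Phi^h(M)=H^h\Bigl(B^-,\,R\Gamma\bigl(G/B,\,K(\fm,G\times_BM)\bigr)\otimes z^{\mu'}\Bigr)\qquad(h\in\mathbb Z).
\]
These are graded vector spaces. The functor $\Phi^\bullet$ takes short exact sequences to long exact sequences and commutes with twists by degrees.

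\begin{lemma}\label{lem:slide}
Let $W=\nabla(\kappa,I)$ and $j\in I$. Suppose $q\ge j$, $\kappa'_q=\kappa'_j$, and $I\cap(j,q]=\emptyset$. Then for all $n\ge0$,
\[
\Phi^\bullet(\E_n\otimes W)\cong\Phi^\bullet\bigl(\E_n\otimes\gamma_j\cdots\gamma_{q-1}\,z_{j+1}\cdots z_q\,W\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=j$ being trivial. Put $W'=z_{j+1}\cdots z_{q-1}W$. Applying~\eqref{eq:even} with $g=c_{q-1,q}$ gives
\[
0\to\gamma_{q-1}z_qW'\to W'\to Q\to0,
\]
so it suffices to show that $\Phi^\bullet(\E_n\otimes Q)=0$.

No part of $\kappa$ lies in $[j,q-1]$. Hence the only cuts of $Q$ in this interval are $\cc_k=k$ for $j\le k<q-1$ and $\ca_k=k$ for $j<k<q$. Let $Q_0$ be obtained from $Q$ by lowering these $\cc_k$ to $j-1$ and raising these $\ca_k$ to $q$. This is allowed, because $(i,k)\in\Sigma$ and $j<k<q$ imply $\cd_i\ge q$. By~\eqref{eq:odd} and~\eqref{eq:even}, it suffices to show that $\Phi^\bullet(\E_n\otimes\omega Q_0)=0$ whenever $\omega$ is the weight of a squarefree monomial in
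\[
c_{ku}\ (j\le u\le k<q-1)\qquad\text{and}\qquad a_{ku}\ (j<k<u\le q).
\]

The module $\omega Q_0$ is the twist, by a degree and a character $z^\epsilon$, of a monomial module with no cut in $[j,q-1]$. Counting the generators with second index $u$, we find
\[
\epsilon_u+\kappa'_j\in
\begin{cases}
[1,\ q-j]&\text{if }u=j,\\
[j+2-u,\ q-u]&\text{if }j<u<q,\\
[j+1-q,\ 0]&\text{if }u=q.
\end{cases}
\]
So the $q-j+1$ integers $\epsilon_u+\kappa'_j+u$ all lie in $[j+1,q]$, and two of them are equal. The complex defining $\Phi^\bullet(\E_n\otimes\omega Q_0)$ is the tensor product of $G\times_Bz^\epsilon$ with a complex pulled back from $G/P$, where $P$ has block $j,\dots,q$. Its cohomology vanishes by Bott's theorem and the projection formula.
\end{proof}

For $w\in S_m$, let $N_w$ be the $\TT$-module with weights $z_v/z_u$ for the pairs $u<v$ with $w(u)>w(v)$. Then $\det N_w=\prod_jz_j^{j-w(j)}$. The subalgebra $w^{-1}\fm$ is described by replacing $j$ with $w(j)$ in the inequalities that define $\fm$. Put
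\[
\Omega_w(M)=\Bigl(H^\bullet\bigl(K(w^{-1}\fm,M)\bigr)\otimes\Sym^\bullet N_w\otimes\Lambda^\bullet N_w\otimes\prod_jz_j^{\mu'_{w(j)}+j-w(j)}\Bigr)^{\TT}.
\]

\begin{lemma}\label{lem:cousin}
If $\Omega_w(M)=0$ for all $w\ne1$, then $\Phi^\bullet(M)\cong\Omega_1(M)$.
\end{lemma}

\begin{proof}
We work in one degree at a time and stratify $G/B$ by the orbits $B^-wB/B$. The stabilizer of $wB$ in $B^-$ is $\TT\ltimes U$ with $U$ unipotent. After conjugating by $w^{-1}$, both the normal space to the orbit and $(\operatorname{Lie}U)^*$ become $N_w$ as $\TT$-modules. The fiber of our complex, including the factor $z^{\mu'}$, becomes $K(w^{-1}\fm,M)\otimes\prod_jz_j^{\mu'_{w(j)}}$.

Equivariant cohomology on the orbit is the cohomology of the stabilizer with coefficients in the fiber. It is computed by the $\TT$-invariants in the cochain complex of $\operatorname{Lie}U$. By the filtration on local cohomology from Section~\ref{sec:background}, the equivariant cohomology with supports in the orbit therefore vanishes when $\Omega_w(M)=0$.

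We may thus delete the orbits with $w\ne1$ one at a time, in order of increasing dimension, without changing the cohomology. The open orbit has stabilizer $\TT$, so its equivariant cohomology is $\Omega_1(M)$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $M=\E_n\otimes\nabla(\kappa,I)$ and $w\in S_m$. Then $\Omega_w(M)=0$ if some $j$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\kappa'_j\le\mu'_{w(j)}$, $w(j)<j+\chi(j\in I)$, and $w(v)>w(j)$ for all $v>j$;
\item[(ii)] $n=0$, $I=\emptyset$, $\kappa'_j>\mu'_{w(j)}$, and $w(u)=u$ for all $u<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Associate to the generators $a,b,c,d,t$ the operators $A,b,c,D,\Theta$ with the same indices. Call a generator \emph{selected} if its operator lies in $w^{-1}\fm$.

In $K(w^{-1}\fm,M)$, give level $1$ to the present generators $a,d,t^{(q)}$ and to the variables $A^*,D^*,\Theta^*$, and give level $0$ to all other generators. By~\eqref{eq:t}, the differential does not lower the level. Its level-preserving part is the Koszul differential plus the sum of the terms $A^*\partial/\partial a$, $D^*\partial/\partial d$, and $\Theta^*\partial/\partial t^{(q)}$ over the generators that are both present and selected. Up to the twist in $\nabla(\kappa,I)$, the associated graded complex is therefore the tensor product of $\E_n$ with one elementary complex for each generator $g$.

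If $g$ is both present and selected, or neither, this elementary complex has cohomology $\CC$, of weight $1$. Otherwise its weights are nonnegative powers of $\wt(g)$. Only the powers $0$ and $1$ occur when $g$ is an $a$ or $d$ that is present but not selected, or a $b$ or $c$ that is selected but not present. The generators whose weights involve $z_j$ are the following:
\[
\begin{array}{c|cccc}
&a_{kj}&b_{ij}&c_{kj}&d_{ij}\\\hline
\text{exponent of }z_j&-1&-1&+1&+1\\
\text{present if}&k<j+\chi(j\in I)&i\le\kappa'_j&k<j&i<\kappa'_j\\
\text{selected if}&k\le w(j)&i\le\mu'_{w(j)}&k<w(j)&i\le\mu'_{w(j)}
\end{array}
\]
The twists in $\nabla(\kappa,I)$ and in $\Omega_w$ together contribute $z_j^e$, where
\[
e=\chi(j\in I)-\kappa'_j+\mu'_{w(j)}+j-w(j).
\]

In case (i), the weights of $\E_n$ and $N_w$ contain only nonnegative powers of $z_j$. The generators $a_{kj}$ lower the exponent by at most $j+\chi(j\in I)-1-w(j)$, and the $b_{ij}$ lower it by at most $\mu'_{w(j)}-\kappa'_j$. These bounds add up to $e-1$. So the exponent of $z_j$ is always positive.

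In case (ii), we have $w(j)\ge j$, and the weights of $N_w$ contain only nonpositive powers of $z_j$. The generators $c_{kj}$ raise the exponent by at most $w(j)-j$, and the $d_{ij}$ raise it by at most $\kappa'_j-1-\mu'_{w(j)}$. These bounds add up to $-e-1$. So the exponent of $z_j$ is always negative.

In both cases there are no $\TT$-invariants.
\end{proof}

\begin{prop}\label{prop:base}
\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa'_r=\mu'_r$ for some $r\in I$, then $\Phi^\bullet(\E_n\otimes\nabla(\kappa,I))=0$ for all $n\ge0$.
\item[(b)] We have $\Phi^\bullet(\nabla(\kappa,\emptyset))=0$ for $\kappa\ne\mu$. The space $\Phi^\bullet(\nabla(\mu,\emptyset))$ is one dimensional, with cohomological degree $0$ and trivial weight.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $w\in S_m$ and choose $j\ge r$ with $w(j)$ minimal. Then $w(j)\le r\le j$, so $\kappa'_j\le\kappa'_r=\mu'_r\le\mu'_{w(j)}$. If $w(j)=j$, then $j=r\in I$. Thus Lemma~\ref{lem:weights}(i) applies for every $w$, and Lemma~\ref{lem:cousin} gives the claim.

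For (b), suppose $(\kappa,w)\ne(\mu,1)$. Let $r$ be the least index with $\kappa'_r>\mu'_r$ or $w(r)\ne r$. If $\kappa'_r>\mu'_r$, then Lemma~\ref{lem:weights}(ii) applies with $j=r$. Otherwise Lemma~\ref{lem:weights}(i) applies with $j=w^{-1}(r)>r$. By Lemma~\ref{lem:cousin}, it remains to compute $\Omega_1(\nabla(\mu,\emptyset))$.

Here the two twists cancel and every present generator is selected. The operators of the other selected generators span a subalgebra $\mathfrak s=\bigoplus_j\mathfrak s_j$, where
\[
\mathfrak s_j=\langle A_{jj},\,D_{\mu'_j,j},\,\Theta_{\mu'_j,j}\rangle
\]
and the last two operators are omitted if $\mu'_j=0$. By~\eqref{eq:t}, the algebra $\mathfrak s$ sends each present generator to an element without constant term. Hence setting the present generators and $\fm_+$ to zero, and restricting cochains to $\mathfrak s$, is a chain map to $C^\bullet(\mathfrak s)$. It is a quasi-isomorphism on the associated graded complexes from the proof of Lemma~\ref{lem:weights}, so it is a quasi-isomorphism.

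In $C^\bullet(\mathfrak s_j)$, the differential sends $\Theta^*$ to $\pm A^*D^*$. So the cohomology is $\CC[A^*,D^*]/(A^*D^*)$, or $\CC[A^*]$ if $\mu'_j=0$. The variables $A^*$ and $D^*$ have $\TT$-characters $z_j^{-1}$ and $z_j$. Thus the only $\TT$-invariants in $H^\bullet(\mathfrak s)$ are the constants.
\end{proof}

\subsection{The character}

\begin{thm}\label{thm:main}
Let $\mu\subseteq\lambda$ and $n\ge0$. Then $\Phi^h(\E_n\otimes\nabla(\lambda,\emptyset))=0$ for $h\ne0$, and $\Phi^0(\E_n\otimes\nabla(\lambda,\emptyset))$ is a graded polynomial representation of $\GL_n$ with character $\F_{\lambda/\mu}(x_1,\dots,x_n)$. Consequently, $\F_{\lambda/\mu}$ is symmetric and
\[
\F_{\lambda/\mu}=\sum_\nu c^\nu_{\lambda/\mu}\,s_\nu(x)\qquad\text{with}\qquad c^\nu_{\lambda/\mu}\in\mathbb Z_{\ge0}[[\alpha,\beta,\gamma,\delta]].
\]
\end{thm}

\begin{proof}
We prove the vanishing and the character formula for all $\kappa$ in place of $\lambda$, by induction on $n$. The case $n=0$ is Proposition~\ref{prop:base}(b).

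Let $n\ge1$ and put $\Psi^\bullet=\Phi^\bullet(\E_{n-1}\otimes-)$. Say that a module $M$ \emph{has value} $f$ if $\Psi^h(M)=0$ for $h\ne0$ and $\Psi^0(M)$ has character $f$. By the long exact sequence, if the quotients of a filtration have values, then the module has their sum as its value. This holds in each degree separately.

We claim that $\nabla(\kappa,I)$ has value $Z(\kappa,I)$. We check this one degree at a time, by induction first on the total degree and then on $|\kappa|$. If $I=\emptyset$, the claim is the hypothesis for $n-1$ combined with Lemma~\ref{lem:rec}. If $\kappa'_r=\mu'_r$ for some $r\in I$, it follows from Proposition~\ref{prop:base}(a) and Lemma~\ref{lem:rec}. Otherwise let $j=\max I$, $i=\kappa'_j$, and $p=\kappa_i$. Then $(i,p)$ is a removable corner of $\kappa$ that is not in $\mu$.

Suppose $p=j$, and put $J=I\setminus\{p\}$. By~\eqref{eq:active} and~\eqref{eq:corner},
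\[
\nabla(\kappa,I)\approx(\alpha_p+\beta_i)\nabla(\kappa,J)+\nabla(\kappa^-,J)+\bar\delta\,\nabla(\kappa^-,I).
\]
Each term on the right has a smaller shape or is twisted by a nonconstant degree. So the induction applies, and the claim follows from~\eqref{eq:rec1}.

Suppose $p>j$, so that $p\notin I$. Put $\omega=\gamma_j\cdots\gamma_{p-2}\,z_{j+1}\cdots z_{p-1}$. Lemma~\ref{lem:slide} with $q=p$ gives
\[
\Psi^\bullet(\nabla(\kappa,I))\cong\Psi^\bullet\bigl(\gamma_{p-1}\,\omega\,z_p\nabla(\kappa,I)\bigr).
\]
Filter $z_p\nabla(\kappa,I)$ by~\eqref{eq:corner}. Let $W$ be any of $\nabla(\kappa,I)$, $\nabla(\kappa^-,I)$, and $\nabla(\kappa^-,I\cup\{p\})$. Lemma~\ref{lem:slide} with $q=p-1$ gives $\Psi^\bullet(\omega W)\cong\Psi^\bullet(W)$. Because of the factor $\gamma_{p-1}$, the induction on total degree applies to every term. The claim now follows from~\eqref{eq:rec2}.

By the claim and~\eqref{eq:letter}, the module $\E^{(n)}\otimes\nabla(\kappa,\emptyset)$ has value $Z_\kappa$ evaluated at $y_j=x_n$ for all $j$. This is $\F_{\kappa/\mu}(x_1,\dots,x_n)$, which completes the induction.

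Finally, the action of $\GL_n$ on $\E_n$ induces a polynomial action on $\Phi^0$. It preserves the degree in the parameters, and its diagonal torus acts by the degree in $x$. So the coefficient in $\F_{\lambda/\mu}(x_1,\dots,x_n)$ of each monomial in the parameters is the character of a finite dimensional polynomial representation. Such a character is a nonnegative integer combination of Schur polynomials. Letting $n\to\infty$ finishes the proof.
\end{proof}

Proposition~\ref{prop:special} now recovers the positivity results listed in the introduction. It also gives the following.

\begin{cor}
The refined dual canonical Grothendieck function $g_{\lambda/\mu}(x;-\gamma,\delta)$ is Schur positive for every skew shape $\lambda/\mu$.
\end{cor}

\section{Crystal structure on decorated tableaux}
\label{sec:crystal}

In this section, we show that our tableaux admit crystal operators that fix the larger entries, but in general no operators that fix both the larger and the smaller entries.

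\subsection{Crystal structure}

The \emph{layer} of a letter $s$ in a set-valued reverse plane partition records which boxes contain $s$, and in which of them $s$ is the minimum. The product of the weights of the entries $s$ depends only on this layer. Expand it as a sum of monomials, counting a monomial with coefficient $c$ as $c$ distinct terms. A \emph{decoration} of the layer is a choice of one term. A \emph{decorated tableau} is a set-valued reverse plane partition with a decoration of each layer.

Let $\mcT^n(\lambda/\mu)$ be the set of decorated tableaux with entries at most $n$. Each element carries a monomial in $x$, which is its crystal weight, and a \emph{parameter monomial}. By Proposition~\ref{prop:special}, the elements whose parameter monomial involves only $\alpha,\beta$ are the hook-valued tableaux. Those whose parameter monomial involves only $\gamma,\delta$ are the marked rim border tableaux.

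\begin{thm}\label{thm:crystal}
There is a crystal structure on $\mcT^n(\lambda/\mu)$ that preserves the parameter monomial and in which $e_s$ and $f_s$ fix the decorated layers of all letters larger than $s+1$. The multiplicity of $\mcB(\nu)$ among the elements with a given parameter monomial is the coefficient of that monomial in $c^\nu_{\lambda/\mu}$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The elements with a fixed decorated layer of $n$ form a copy of $\mcT^{n-1}(\kappa/\mu)$, where $\kappa/\mu$ consists of the boxes whose minimum is less than $n$. By induction, $\mcT^n(\lambda/\mu)$ is a disjoint union of highest weight $(\gl_{n-1}\oplus\gl_1)$-crystals whose operators have the required property.

Fix a parameter monomial. By Theorem~\ref{thm:main}, there is a $\gl_n$-crystal with the same character as the set of elements with that monomial. Its restriction to $\gl_{n-1}\oplus\gl_1$ is then isomorphic to the crystal just described. Transport $e_{n-1}$ and $f_{n-1}$ along an isomorphism.
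\end{proof}

This structure depends on the isomorphisms chosen, and we do not claim that it extends the operators of~\cite{HS}.

\subsection{Local crystal structures}

Call a crystal structure \emph{local} if $e_s$ and $f_s$ fix the decorated layers of all letters other than $s$ and $s+1$. We study such structures through their elements of weight $x_1\cdots x_n$, as in the theory of dual equivalence graphs~\cite{Assaf}. Call these elements \emph{standard}, and call $s$ a \emph{descent} of a standard element $T$ if $e_sT=0$.

The \emph{$s$-class} of $T$ consists of the elements with the same parameter monomial as $T$ and the same decorated layers for all letters other than $s$ and $s+1$. We use two facts about a local crystal that preserves the parameter monomial.
\begin{enumerate}
\item[(L1)] In the $s$-class of a standard element, the number of standard elements for which $s$ is not a descent equals the number of elements whose weight is divisible by $x_s^2$.
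\item[(L2)] For $n=4$, a component $\mcB(2,2)$ has two standard elements, with descent sets $\{2\}$ and $\{1,3\}$. They have the same layer of $1$ and the same layer of $4$.
\end{enumerate}
The first holds because an $s$-class is a union of $s$-strings. The second holds because the two standard tableaux of shape $(2,2)$ are connected by operators with indices $1,2$, and also by operators with indices $2,3$.

In the next theorem we set $\gamma_j=\gamma$ and $\delta_i=\delta$. This only weakens the requirement on the operators.

\begin{thm}\label{thm:nolocal}
Let $n\ge6$. There is no local crystal structure on the marked rim border tableaux of shape $(4,4)$ with entries at most $n$ that preserves the exponents of $\gamma$ and $\delta$.
\end{thm}

\begin{proof}
We first examine a local crystal of shape $(3,3)$ with $n=4$, and consider only the parameter monomial $\gamma\delta$. By~\eqref{eq:region}, the coefficient of $\delta$ in the two-variable generating function is
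\[
x_1(x_1+\gamma)^2\bigl(x_2(x_2+\gamma)+\gamma x_2+\gamma^2\bigr)+(x_1\leftrightarrow x_2).
\]
The coefficient of $\gamma$ in this is $2x_1^3x_2+4x_1^2x_2^2+2x_1x_2^3=2s_{31}+2s_{22}$. So there are two components $\mcB(2,2)$.

In a standard element, the letters that fill more than one box form either an L-shaped tromino, or one horizontal and one vertical domino. The decoration is then unique. Separating rows by a slash, the standard elements are
\begin{gather*}
123/144,\quad122/134,\quad114/234,\quad124/334,\\
\{124/344,\ 134/244\},\quad\{112/134,\ 113/124\},\quad\{133/234,\ 123/224\}.
\end{gather*}
The braces show the only pairs that share their layers of $1$ and of $4$.

The last pair lies in a single $2$-class and has no other standard element with it. Filling the four boxes occupied by $2$ and $3$ with the letter $2$ gives $x_2(x_2+\gamma)^2\delta$, in which $x_2^2\gamma\delta$ has coefficient $2$. By (L1), neither element of this pair has $2$ as a descent. By (L2), the first two pairs are therefore the standard elements of the two components $\mcB(2,2)$.

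By (L1), the element $134/244$ has $1$ as a descent, and $113/124$ has $3$ as a descent. By (L2), we conclude that
\begin{equation}\label{eq:forced}
3\text{ is a descent of }134/244,\qquad1\text{ is a descent of }113/124.
\end{equation}

Now suppose the shape $(4,4)$ has a local crystal. We may restrict to $n=6$. Consider
\[
U=1345/2446,\qquad U'=1335/2346,
\]
with parameter monomial $\gamma\delta$. The elements with last column $5/6$ and all other entries at most $4$ form a local crystal of shape $(3,3)$ for the indices $1,2,3$. So $3$ is a descent of $U$ by~\eqref{eq:forced}. The elements with first column $1/2$ and all other entries at least $3$ form a local crystal of shape $(3,3)$ for the indices $3,4,5$. So $3$ is also a descent of $U'$ by~\eqref{eq:forced}.

However, $U$ and $U'$ are the only standard elements of their common $3$-class. Filling the middle square with the letter $3$ gives $x_3(x_3+\gamma)\delta(\gamma+\delta)$, which contains the term $x_3^2\gamma\delta$. This contradicts (L1).
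\end{proof}

The proof uses only the generating function~\eqref{eq:region}. It therefore applies to every way of decorating the regions of a reverse plane partition that has these weights, including the marked reverse plane partitions of~\cite{HJKSS2}. For the remaining obstructions, we return to the refined parameters.

\begin{prop}\label{prop:nolocal}
Let $n\ge6$. There is no local crystal structure preserving the parameter monomial on the elements of $\mcT^n(3,3)$ that involve only $\alpha,\delta$. The same holds for the elements of $\mcT^n(2,2,2)$ that involve only $\beta,\gamma$.
\end{prop}

\begin{proof}
We separate boxes by commas, and first consider the shape $(2,2)$ with $n=4$. In two variables, the coefficient of each of $\alpha_1\delta_1$ and $\alpha_2\delta_1$ is $s_{31}+s_{22}$. It comes from $(1,1/1,2)$, $(1,2/2,2)$, and one of $(1,1/12,2)$ and $(1,12/2,2)$. So each of these monomials has one component $\mcB(2,2)$. The standard elements are
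\begin{align*}
\alpha_1\delta_1&:\ (12,3/2,4),\ \{(1,3/12,4),\,(1,2/13,4)\},\ \{(12,4/3,4),\,(1,4/23,4)\},\\
\alpha_2\delta_1&:\ (1,23/1,4),\ (1,2/1,34),\ (1,3/2,34),\ \{(1,24/3,4),\,(1,34/2,4)\},
\end{align*}
with braces as before.

Each of $(12,4/3,4)$ and $(1,4/23,4)$ is the only standard element of its $3$-class, and replacing $4$ by $3$ gives another element of that class. By (L1), neither has $3$ as a descent. So the other two pairs lie in the components $\mcB(2,2)$. By (L1), the element $(1,3/12,4)$ has $3$ as a descent, and $(1,34/2,4)$ has $1$ as a descent. By (L2), both have descent set $\{1,3\}$.

In the shape $(3,3)$, it follows as in Theorem~\ref{thm:nolocal} that $3$ is a descent of both $(1,3,5/2,34,6)$ and $(1,34,5/2,4,6)$. These are the only standard elements of their $3$-class. The class also contains exactly one element whose weight is divisible by $x_3^2$, namely a decoration of $(1,3,5/2,3,6)$. This contradicts (L1).

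For $\beta,\gamma$, the only filling of $(2,2)$ that contributes in two variables is $(1,1/2,2)$. Its coefficient of $\beta_i\gamma_1$ is $s_{22}$ for $i=1,2$. The standard elements are the transposes of those listed above. In each class used above that has a single standard element, transposition changes the number of elements with weight divisible by $x_s^2$ from $1$ to $0$ or from $0$ to $1$. In the last class, this number remains $1$. So the same argument, with descents and non-descents exchanged, gives a contradiction.
\end{proof}

\begin{remark}
Suppose some of the four sequences are set to zero, and that the remaining decorated tableaux admit, for all shapes and all $n$, local crystals that preserve the parameter monomial. By Theorem~\ref{thm:nolocal} and Proposition~\ref{prop:nolocal}, the remaining sequences lie in one of $\{\alpha,\beta\}$, $\{\beta,\delta\}$, and $\{\alpha,\gamma\}$. The first two are the settings of~\cite{HS} and~\cite{GKL}. Theorems~\ref{thm:main} and~\ref{thm:crystal} need no such restriction.
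\end{remark}

\end{document}
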